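# Graded Limits of Minimal Affinizations in Types $E$ and $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded limits of all regular minimal affinizations in types $E_6$, $E_7$, $E_8$ and $F_4$. They are generalized Demazure modules, with the defining relations predicted by Moura. This settles the regular case in every type. We also prove that regularity is necessary: each irregular highest weight in type $D$ or $E$ has a minimal affinization whose graded limit is not a generalized Demazure module.

*Key words:* minimal affinizations; current algebras; Bott–Samelson varieties

## 1 Introduction

Let $\mathfrak g$ be a complex simple Lie algebra and $U_q(\mathbf L\mathfrak g)$ its quantum loop algebra. The minimal affinizations of Chari [C95] are the smallest simple $U_q(\mathbf L\mathfrak g)$-modules with a prescribed highest weight $\lambda$. Chari and Pressley classified them when $\lambda$ is *regular* [CP95, CP96a], a condition that is restrictive only in types $D$ and $E$. Specializing $q$ to $1$ produces a module over the current algebra $\mathfrak g[t]$, the *graded limit*, which retains all $U_q(\mathfrak g)$-multiplicities.

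Following the work [C01, CM] on Kirillov–Reshetikhin modules, Moura [Mo] conjectured defining relations and a tensor product realization for these limits. Naoi identified them with generalized Demazure modules and proved the relations in types $ABC$ [N13] and in the regular case of type $D$ [N14]. Li and Naoi treated $G_2$ [LN]. In type $E_6$, Moura and Pereira [MP11] handled certain weights with small support avoiding the trivalent node. Recently some minimal affinizations of type $F_4$ were realized by critical $K$-theory [N26]. As far as we know, the graded limits in types $E$ and $F_4$ have remained undetermined in general.

We determine them for all regular weights (Theorems 3.1 and 3.2). One argument covers $D_n$, $E_6$, $E_7$ and $E_8$, so it includes the main theorems of [N14]. The corollaries are a character formula in terms of Demazure operators and the limit formula conjectured by Mukhin and Young [MY]. We then show that the statement fails for every irregular weight (Theorem 3.3). Together with [N13, LN], this gives the following for every simple $\mathfrak g$:

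> *The graded limits of all minimal affinizations of $V_q(\lambda)$ are generalized Demazure modules if and only if $\lambda$ is regular.*

Theorem 3.3 also proves a conjecture of Moura and Pereira [MP18] on coherent affinizations, which they established in type $D$ and partly in type $E$. We do not classify the irregular minimal affinizations or compute their graded limits.

As in [Mo, N13, N14], we place the graded limit between a module given by relations and a generalized Demazure module. The new step is the proof that these two modules coincide. In [N14] the annihilator of the generator is followed through a reduced word, one reflection at a time. We instead realize the dual of the first module by sections of a line bundle on an orbit of the current group. We then show that the boundary of this orbit contains no divisor, so that Hartogs' theorem and the Borel–Weil theorem of [LLM] apply. In type $F_4$, odd coefficients at the short nodes need a further argument on orders of poles.

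Section 2 fixes notation and recalls known results. Section 3 states the theorems and their corollaries. Theorems 3.1 and 3.2 are proved in Section 4, and Theorem 3.3 in Section 5.

## 2 Preliminaries

### 2.1 Lie algebras

Let $I$ be the set of nodes of $\mathfrak g$, $(c_{ij})$ its Cartan matrix, and $d_i$ the coprime positive integers making $(d_ic_{ij})$ symmetric. The symbols $\mathfrak h,\mathfrak b,\mathfrak n_\pm,\Delta_+,\alpha_i,\varpi_i,P^+,w_\circ,e_\alpha,f_\alpha,\mathfrak g_J$ have their usual meaning, and $\varpi_0=0$. Long roots have square length $2$. We write $\lambda=\sum\lambda_i\varpi_i$ and $\alpha=\sum n_i(\alpha)\alpha_i$. With $\varpi_i^\vee=2\varpi_i/(\alpha_i,\alpha_i)$ we have $(\alpha,\varpi_i^\vee)=n_i(\alpha)$.

In **type $DE$**, let $o$ be the trivalent node, let $I_1,I_2,I_3$ be the components (*legs*) of $I\setminus\{o\}$, and put $S=\{1,2,3\}$. Given $s\in S$, write $S\setminus\{s\}=\{r,r'\}$ and orient all edges towards the outer end of $I_s$.

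In **type $F_4$**, the nodes $1,2$ are long and $3,4$ are short. Put $o=3$ and $S=\{0\}$, and use the orientation $1\to2\to3\to4$. We write roots as strings $n_1n_2n_3n_4$. The positive roots with $n_3\le1$ have all coefficients at most $1$. The others are
$$n_1n_2\,2\,n_4\ \ (n_1n_2\in\{01,11,12\},\ 0\le n_4\le2),\qquad 1231,\ 1232,\ 1242,\ 1342,\ 2342. \tag{2.1}$$
The short roots in this list are $0121$, $1121$, $1221$, $1231$ and $1232$.

In both cases, $\Delta_+^{(s)}$ is the set of sums of simple roots along directed paths, single nodes included.

Let $\widehat{\mathfrak g}$ be the untwisted affine Lie algebra, with the usual $\widehat{\mathfrak b},\widehat W,\widehat P^+,\Lambda_0,\delta,\widehat\rho$ and set of positive real roots $\widehat\Delta_+^{\rm re}$. Put
$$\operatorname{Inv}(w)=\{\beta\in\widehat\Delta_+^{\rm re}\mid(\beta,w\widehat\rho)<0\}.$$
For $\alpha\in\Delta_+$, $k\ge0$ and $\mu\in P^+$, set $[\alpha;k]=-w_\circ\alpha+k\delta$ and $\zeta(\mu)=w_\circ\mu+\Lambda_0$. Then
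$$\big([\alpha;k],\zeta(\mu)\big)=k-(\alpha,\mu), \tag{2.2}$$
and every other positive real root is positive on $\zeta(\mu)$.

### 2.2 The modules $D(\xi_1,\dots,\xi_p)$

For $\xi\in\widehat W\Lambda$ with $\Lambda\in\widehat P^+$, let $v_\xi$ be an extremal vector of weight $\xi$ in the simple module $\widehat V(\Lambda)$. It is killed by $t\mathfrak h[t]$. A root vector of real weight $\beta$ kills it exactly when $(\beta,\xi)\ge0$. Put
$$D(\xi_1,\dots,\xi_p)=U(\widehat{\mathfrak b})(v_{\xi_1}\otimes\cdots\otimes v_{\xi_p}).$$
The order of the entries is immaterial, and $m$ entries equal to $\xi$ may be replaced by one entry $m\xi$. If all $\xi_j$ are $\mathfrak g$-dominant, then
$$D(w_\circ\xi_1,\dots,w_\circ\xi_p)=U(\mathfrak g[t])(v_{\xi_1}\otimes\cdots\otimes v_{\xi_p}).$$
We call these $\mathfrak g[t]$-modules *generalized Demazure modules*.

Call $w_1,\dots,w_p\in\widehat W$ *increasing* if $\operatorname{Inv}(w_1)\subseteq\cdots\subseteq\operatorname{Inv}(w_p)$. Put $w_0=1$ and $u_j=w_{j-1}^{-1}w_j$. Concatenating reduced words for the $u_j$ gives a reduced word for $w_p$. Let $\mathcal Z$ be its Bott–Samelson variety [Ku]. For $\Lambda^j\in\widehat P^+$, the partial products $g_j$ up to the end of the $j$-th block define morphisms $\mathcal Z\to\mathbb P(\widehat V(\Lambda^j))$ with values $[g_jv_{\Lambda^j}]$.

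**Proposition 2.1** ([LLM, Theorems 5 and 6]; see [N13, §2.2] for the affine setting). *Let $\mathcal L$ be the tensor product of the pull-backs of $\mathcal O(1)$ under these morphisms. Then $D=D(w_1\Lambda^1,\dots,w_p\Lambda^p)$ is dual to $H^0(\mathcal Z,\mathcal L)$, and*
$$\operatorname{ch}D=\mathcal D_{u_1}\big(e^{\Lambda^1}\mathcal D_{u_2}\big(e^{\Lambda^2}\cdots\mathcal D_{u_p}(e^{\Lambda^p})\cdots\big)\big),$$
*where $\mathcal D_u$ denotes the Demazure operator.*

A sequence $\zeta_1,\dots,\zeta_p$ of integral weights of positive level is a *chain* if there are no $\beta\in\widehat\Delta^{\rm re}_+$ and $i<j$ with $(\beta,\zeta_i)<0<(\beta,\zeta_j)$.

**Lemma 2.2.** *For a chain there are $w_j^\pm\in\widehat W$ such that $(w_j^\pm)^{-1}\zeta_j\in\widehat P^+$ and*
$$\operatorname{Inv}(w_j^-)=\{\beta\mid(\beta,\zeta_i)<0\text{ for some }i\le j\},\qquad \operatorname{Inv}(w_j^+)=\{\beta\mid(\beta,\zeta_i)\le0\text{ for all }i\ge j\}.$$
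*For $1\le k\le p+1$, the sequence $\mathbf w_k=(w_1^-,\dots,w_{k-1}^-,w_k^+,\dots,w_p^+)$ is increasing.*

*Proof.* For small $\epsilon>0$, the weights
$$\zeta_j+\epsilon\zeta_{j-1}+\dots+\epsilon^{j-1}\zeta_1+\epsilon^j\widehat\rho,\qquad \zeta_j+\epsilon\zeta_{j+1}+\dots+\epsilon^{p-j}\zeta_p-\epsilon^{p-j+1}\widehat\rho$$
lie in open chambers whose closures contain $\zeta_j$. Let $w_j^-$ and $w_j^+$ correspond to these chambers. The sign of a root on either weight is the sign of its first nonzero term. The chain condition now gives the two inversion sets and the required inclusions. ∎

### 2.3 Quantum loop algebras

We use the generators $x^\pm_{i,m}$, the series $\phi_i^\pm(u)$ and the coproduct of [N14]. The simple module with Drinfeld polynomials $\boldsymbol\pi$ is $L_q(\boldsymbol\pi)$, with highest vector $v_{\boldsymbol\pi}$. Put $q_i=q^{d_i}$. Let $Y_{i,a}$ be the tuple with $1-au$ at $i$ and $1$ elsewhere, and set
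$$\boldsymbol\pi^{(i)}_{m,a}=Y_{i,aq_i^{1-m}}Y_{i,aq_i^{3-m}}\cdots Y_{i,aq_i^{m-1}},\qquad L_q(i,k)=L_q(Y_{i,q^k}).$$
Let $A_{i,a}$ be the simple $\ell$-roots of $q$-character theory [FM]. We use two known facts.

* **(Q1)** [C02, Ka] If $k_1\le\dots\le k_N$, the tensor product of the highest vectors generates a simple submodule of $L_q(i_1,k_1)\otimes\cdots\otimes L_q(i_N,k_N)$.
* **(Q2)** [FM] The $q$-character of $L_q(i,k)$ is computed by the Frenkel–Mukhin algorithm. Its monomials other than the highest one are *right-negative*: the variables with the largest exponent of $q$ occur only with negative powers.

### 2.4 Minimal affinizations

An *affinization* of $V_q(\lambda)$ is a module $L_q(\boldsymbol\pi)$ of highest weight $\lambda$. Write $m_\mu(V)=[V:V_q(\mu)]$. For two affinizations, $V\le V'$ means that whenever $m_\mu(V)>m_\mu(V')$, some $\nu>\mu$ satisfies $m_\nu(V)<m_\nu(V')$. This is a partial order on the finitely many $U_q(\mathfrak g)$-isomorphism classes, and *minimal* refers to it [C95].

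If $\nu$ is a sum of simple roots in a connected subdiagram $J$, then $m_{\lambda-\nu}(L_q(\boldsymbol\pi))$ equals the corresponding multiplicity for the $U_q(\mathbf L\mathfrak g_J)$-module $L_q(\boldsymbol\pi_J)$ [CP96a]. Hence the order is inherited by subdiagrams.

We say that $\boldsymbol\pi$ is *increasing along* a path $J$ if $\boldsymbol\pi_J=\prod_{i\in J}\boldsymbol\pi^{(i)}_{\lambda_i,a_i}$ and
$$a_j=a_i\,q^{d_i\lambda_i+d_j\lambda_j-d_ic_{ij}} \tag{2.3}$$
for every step from $i$ to $j$. It is *monotone along* $J$ if it is increasing along $J$ or along the reversed path. For $J$ of type $A$, the module $L_q(\boldsymbol\pi_J)$ is simple over $U_q(\mathfrak g_J)$ if and only if $\boldsymbol\pi$ is monotone along $J$ [CP96a, Theorem 3.1].

Let $\boldsymbol\pi_s^+(\lambda,a)=\prod_i\boldsymbol\pi^{(i)}_{\lambda_i,a_i}$, where $a_o=a$ and (2.3) holds for every arrow $i\to j$. Define $\boldsymbol\pi_s^-(\lambda,a)$ in the same way with all arrows reversed.

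In type $DE$, a weight $\lambda$ is *irregular* if $\lambda_o=0$ and $\operatorname{supp}\lambda$ meets all three legs. All other weights, in all types, are *regular*. Every minimal affinization with regular highest weight in type $DE$ or $F_4$ has the form $L_q(\boldsymbol\pi_s^\pm(\lambda,a))$ ([CP95], [CP96a, Theorem 6.1]; see also [Mo, §3.1]).

### 2.5 Graded limits

Multiplying all spectral parameters by one scalar does not change the $U_q(\mathfrak g)$-structure. Suppose they lie in $bq^{\mathbb Z}$ with $b\in\mathbb C^\times$. Specialize at $q=1$ the lattice generated by $v_{\boldsymbol\pi}$ over the divided power $\mathbb C[q^{\pm1}]$-form of $U_q(\mathbf L\mathfrak g)$, and pull back along $x\otimes f(t)\mapsto x\otimes f(t-b)$. The resulting $\mathfrak g[t]$-module is the *graded limit* $L(\boldsymbol\pi)$, with generator $\bar v_{\boldsymbol\pi}$.

It has the same multiplicities as $L_q(\boldsymbol\pi)$. It is a quotient of the *local Weyl module* $W(\lambda)$, which is defined by the relations
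$$\mathfrak n_+[t]v=0,\qquad (h\otimes t^k)v=\delta_{k0}\langle h,\lambda\rangle v,\qquad f_i^{\lambda_i+1}v=0. \tag{2.4}$$
The module $W(\lambda)$ surjects onto $D(\zeta(\lambda))$, and by [FL, N12],
$$\dim W(\lambda)=\prod_i\big(\dim L_q(i,0)\big)^{\lambda_i}. \tag{2.5}$$

## 3 Main theorems and corollaries

Let $\mathfrak g$ be of type $D$, $E$ or $F_4$. Fix any $\lambda\in P^+$, $s\in S$, $\varepsilon\in\{\pm\}$ and $a\in\mathbb C^\times q^{\mathbb Z}$, and write $\boldsymbol\pi_s=\boldsymbol\pi_s^\varepsilon(\lambda,a)$.

### 3.1 Main theorems

We cut $\lambda$ into a multiset of *slices* with sum $\lambda$. The lists below are continued by zeros, and zero slices are discarded.

* **Type $DE$.** List the nodes of $I_r$ from $o$ outwards, repeating each node $i$ exactly $\lambda_i$ times, as $i_1,i_2,\dots$. List those of $I_{r'}$ in the same way as $j_1,j_2,\dots$. The slices are the weights $\varpi_{i_k}+\varpi_{j_k}$, together with $\lambda_l$ copies of $\varpi_l$ for each $l\in I_s\cup\{o\}$.
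* **Type $F_4$.** Let $i_1,i_2,\dots$ consist of $\lambda_3$ threes followed by $\lambda_4$ fours. The slices are the weights $\varpi_{i_{2k-1}}+\varpi_{i_{2k}}$, together with $\lambda_l$ copies of $\varpi_l$ for $l=1,2$.

Let $\mu_1,\dots,\mu_p$ be the distinct slices, ordered so that $(\mu_j,\varpi_o)$ weakly increases, and let $m_j$ be their multiplicities. Put $\xi_j=m_j(\mu_j+\Lambda_0)$ and
$$D_s(\lambda)=D(w_\circ\xi_1,\dots,w_\circ\xi_p).$$
Let $M_s(\lambda)$ be the $\mathfrak g[t]$-module generated by $v$ subject to (2.4) and
$$(f_\gamma\otimes t)v=0\qquad\text{for }\gamma\in\Delta_+^{(s)}.$$

**Theorem 3.1.** *The graded limit $L(\boldsymbol\pi_s)$ is isomorphic to $D_s(\lambda)$.*

**Theorem 3.2.** *The graded limit $L(\boldsymbol\pi_s)$ is isomorphic to $M_s(\lambda)$.*

By Section 2.4, these theorems cover all regular minimal affinizations. The next theorem concerns the remaining weights.

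**Theorem 3.3.** *Let $\mathfrak g$ be of type $D$ or $E$, and let $\lambda$ be irregular.*

(i) *Some minimal affinization of $V_q(\lambda)$ has a graded limit that is not isomorphic to any generalized Demazure module.*

(ii) *$L_q(\boldsymbol\pi_s)$ is a minimal affinization if and only if $\operatorname{supp}\lambda$ contains at least two nodes of $I_s$.*

The "only if" part of (ii) is the conjecture of [MP18].

**Remark 3.4.** Theorem 3.1 gives Moura's tensor product realizations in type $DE$. Let $\lambda'$ be the part of $\lambda$ supported on $I_s\cup\{o\}$. The slices of $\lambda$ are those of $\lambda'$ together with those of $\lambda-\lambda'$. So $L(\boldsymbol\pi_s)$ is generated by the highest vector in
$$L(\boldsymbol\pi_s^\varepsilon(\lambda',a))\otimes L(\boldsymbol\pi_s^\varepsilon(\lambda-\lambda',a)).$$
If $\operatorname{supp}\lambda$ misses $I_r$ or $I_{r'}$, the same holds for the tensor product of the Kirillov–Reshetikhin limits of highest weights $\lambda_i\varpi_i$. The pairing of short nodes in type $F_4$ is modelled on the one used for type $C$ in [N13].

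### 3.2 Corollaries

Lemma 4.3 below shows that $\zeta(\mu_1),\dots,\zeta(\mu_p)$ is a chain. Take $w_j=w_j^-$ from Lemma 2.2, and put $u_j=w_{j-1}^{-1}w_j$ and $\Lambda^j=w_j^{-1}w_\circ\xi_j$. Proposition 2.1 gives the following formula.

**Corollary 3.5.**
$$\operatorname{ch}L_q(\boldsymbol\pi_s)=\mathcal D_{u_1}\big(e^{\Lambda^1}\mathcal D_{u_2}\big(e^{\Lambda^2}\cdots\mathcal D_{u_p}(e^{\Lambda^p})\cdots\big)\big)\Big|_{e^{\Lambda_0}=e^\delta=1}.$$

For $K\subseteq I$, let $\mathcal M_K$ consist of $0$ and the $\varpi_i^\vee$ with $i\in K$. In type $DE$, include also the sums $\varpi_i+\varpi_j$ with $i\in K\cap I_r$ and $j\in K\cap I_{r'}$. Put $N_K(\alpha)=\max_{\mu\in\mathcal M_K}(\alpha,\mu)$.

**Corollary 3.6.** *If $\operatorname{supp}\lambda=K$ and $\lambda_i\to\infty$ for all $i\in K$, then, coefficientwise,*
$$e^{-\lambda}\operatorname{ch}L_q(\boldsymbol\pi_s)\longrightarrow\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{-N_K(\alpha)}.$$

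If $K$ lies on a directed path, then $N_K(\alpha)=\max_{i\in K}n_i(\alpha)$, and this is the product conjectured in [MY, Conjecture 6.3].

*Proof.* The common stabilizer $\mathfrak k\subseteq\mathfrak g[t]$ of the lines $\mathbb Cv_{\mu+\Lambda_0}$, $\mu\in\mathcal M_K$, is spanned by $\mathfrak b[t]$ and the $f_\alpha\otimes t^k$ with $k\ge N_K(\alpha)$. The slices lie in the convex hull of $\mathcal M_K$. So by Theorem 3.1, $\mathfrak k$ acts on $\bar v_{\boldsymbol\pi_s}$ by a character. The module induced from this character has character $e^\lambda$ times the displayed product.

By Theorem 3.2, $L(\boldsymbol\pi_s)$ is the quotient of the induced module by the submodule generated by the vectors $f_i^{\lambda_i+1}v$, $i\in K$. These vectors are killed by $\mathfrak n_+[t]$ and $t\mathfrak h[t]$. Hence each weight of the submodule is at most $\lambda-(\lambda_i+1)\alpha_i$ for some $i\in K$, and the limit follows. ∎

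## 4 Proofs of Theorems 3.1 and 3.2

We prove that $M_s(\lambda)\twoheadrightarrow L(\boldsymbol\pi_s)$, that $M_s(\lambda)\cong D_s(\lambda)$, and that $L(\boldsymbol\pi_s)\twoheadrightarrow D_s(\lambda)$. Comparing dimensions then gives both theorems.

### 4.1 Proof for $M_s(\lambda)\twoheadrightarrow L(\boldsymbol\pi_s)$

It suffices to apply the following lemma to the directed paths. In type $A$ the lemma also follows from the existence of evaluation modules. We give a proof that covers $F_4$.

**Lemma 4.1.** *If $\boldsymbol\pi$ is monotone along a path and $\gamma$ is the sum of the simple roots on a subpath, then $(f_\gamma\otimes t)\bar v_{\boldsymbol\pi}=0$.*

*Proof.* Number the nodes consecutively so that $\boldsymbol\pi$ is increasing. Put $b_j=a_jq_j^{\lambda_j}$ and $v_{i,j}=x^-_{j,0}\cdots x^-_{i,0}v_{\boldsymbol\pi}$, with $v_{i,i-1}=v_{\boldsymbol\pi}$. We prove by induction on $j-i$ that
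$$x^-_{j,m}v_{i,j-1}=b_j^m\,v_{i,j}\qquad(m\in\mathbb Z). \tag{4.1}$$
By the relation for $[h_{k,l},x^-_{j,m}]$, this identity makes $v_{i,j}$ a simultaneous eigenvector of $\ell$-weight $\boldsymbol\pi A_{i,b_i}^{-1}\cdots A_{j,b_j}^{-1}$, unless it is zero.

As $L_q(\boldsymbol\pi)$ is simple, it is enough to show that $z=(x^-_{j,m}-b_j^mx^-_{j,0})v_{i,j-1}$ is killed by all $x^+_{k,l}$ with $i\le k\le j$.

First let $k=j$. The eigenvalue of $\phi_j^\pm(u)$ on $v_{i,j-1}$ is
$$q_j^{\lambda_j}\frac{1-b_jq_j^{-2\lambda_j}u}{1-b_ju},\qquad\text{multiplied by}\quad q^e\frac{1-b_{j-1}q^{-e}u}{1-b_{j-1}q^eu}\quad\text{if }i<j,$$
where $e=-d_jc_{j,j-1}$. By (2.3), $b_jq_j^{-2\lambda_j}=b_{j-1}q^e$. So the only possible pole is a simple one at $b_j^{-1}$. Therefore $\phi^+_{j,l}-\phi^-_{j,l}$ acts by a constant times $b_j^l$, which gives $x^+_{j,l}z=0$.

For $k<j$, the vector $x^+_{k,l}z$ is a multiple of
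$$x^-_{k-1,0}\cdots x^-_{i,0}\,(x^-_{j,m}-b_j^mx^-_{j,0})v_{k+1,j-1},$$
which vanishes by induction. This proves (4.1).

In the graded limit, (4.1) with $m=1$ becomes $(f_j\otimes t)f_{j-1}\cdots f_i\bar v_{\boldsymbol\pi}=0$. Move $f_j\otimes t$ to the right. We obtain a nonzero multiple of $(f_{\alpha_i+\dots+\alpha_j}\otimes t)\bar v_{\boldsymbol\pi}$, plus terms that vanish by induction on the length of the subpath. ∎

### 4.2 Proof for $M_s(\lambda)\cong D_s(\lambda)$

We have $(\gamma,\mu)\le1$ for every slice $\mu$ and every $\gamma\in\Delta_+^{(s)}$. Hence $M_s(\lambda)\twoheadrightarrow D_s(\lambda)$, and it remains to prove
$$\dim M_s(\lambda)\le\dim D_s(\lambda). \tag{4.2}$$

#### Step 1. Boundary divisors

Let $\zeta_1,\dots,\zeta_p$ be any chain, with $\zeta_j\in\widehat W\Lambda^j$. Let $\widehat B$ be the Borel subgroup of the Kac–Moody group and $\widehat U$ its pro-unipotent radical. Put
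$$y=([v_{\zeta_1}],\dots,[v_{\zeta_p}])\in\prod_j\mathbb P(\widehat V(\Lambda^j)),\qquad\mathcal C=\widehat Uy.$$
Let $\mathcal Y$ be the normalization of the closure of $\mathcal C$. It contains $\mathcal C$ as an open subset. Let $\mathcal L_j$ be the pull-back of $\mathcal O(1)$ from the $j$-th factor. Let $\sigma_j$ be its section given by the coefficient of $v_{\zeta_j}$, which has no zero on $\mathcal C$.

Each sequence $\mathbf w_k=(w_1,\dots,w_p)$ of Lemma 2.2 gives surjections
$$\mathcal Z\longrightarrow\mathcal Z'=\overline{\widehat Bu_1\widehat B}\times^{\widehat B}\cdots\times^{\widehat B}\overline{\widehat Bu_p\widehat B}/\widehat B\longrightarrow\mathcal Y.$$
The second map exists because Schubert varieties are normal [Ku]. The open cell of $\mathcal Z$ maps onto $\mathcal C$. By Proposition 2.1, for all $m_j\ge0$,
$$\dim H^0\Big(\mathcal Y,\bigotimes_j\mathcal L_j^{m_j}\Big)\le\dim D(m_1\zeta_1,\dots,m_p\zeta_p). \tag{4.3}$$

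The boundary divisors $\mathcal Z_\beta$ of $\mathcal Z$ arise by omitting one letter, and they are indexed by $\beta\in\operatorname{Inv}(w_p)$. The boundary divisors of $\mathcal Z'$ are the images of those $\mathcal Z_\beta$ for which the omission leaves its own block reduced.

Omitting the letter also gives a torus-fixed point $z_\beta\in\mathcal Z_\beta$. It lies on no other boundary divisor, and the normal direction at it has weight $-\beta$. If the letter belongs to block $l$, then $z_\beta$ lies over
$$y_\beta=([v_{\zeta_1}],\dots,[v_{\zeta_{l-1}}],[v_{s_\beta\zeta_l}],\dots,[v_{s_\beta\zeta_p}]).$$
Near $z_\beta$, the section $\sigma_j$ can vanish only along $\mathcal Z_\beta$. Comparing torus weights at $z_\beta$ gives
$$\operatorname{ord}_{\mathcal Z_\beta}\sigma_j=\max\{0,-\langle\beta^\vee,\zeta_j\rangle\}. \tag{4.4}$$

Call $\beta\in\widehat\Delta^{\rm re}_+$ *decomposable* if it is a sum of at least two positive real roots, no two of which take strictly opposite signs on any $\zeta_j$.

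**Proposition 4.2.** *Let $E\subseteq\mathcal Y\setminus\mathcal C$ be a prime divisor. For some $\mathbf w_k$, the divisor $E$ is the image of some $\mathcal Z_\beta$, where $\beta$ is indecomposable and $(\beta,\zeta_k)<0$.*

*Proof.* For the sequence $\mathbf w_{p+1}$, formula (4.4) shows that each boundary divisor lies in the zero locus of some $\sigma_j$. Hence some $\sigma_j$ vanishes on $E$. Let $k$ be the least such index, and use the sequence $\mathbf w_k$ from now on.

The zero locus of $\sigma_k$ on $\mathcal Z'$ is a union of boundary divisors. It maps onto the zero locus of $\sigma_k$ on $\mathcal Y$, of which $E$ is a component. So one of these boundary divisors, coming from $\mathcal Z_\beta$ say, maps onto $E$. By (4.4), $(\beta,\zeta_k)<0$ and $(\beta,\zeta_j)\ge0$ for $j<k$. Thus $\beta$ belongs to the $k$-th block, whose set of roots is
$$\Phi=w_{k-1}\operatorname{Inv}(u_k)=\{\beta'\in\widehat\Delta_+^{\rm re}\mid(\beta',\zeta_j)\ge0\text{ for }j<k,\ (\beta',\zeta_j)\le0\text{ for }j\ge k\}.$$

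If $\beta$ were decomposable, all its summands would lie in $\Phi\setminus\{\beta\}$. This contradicts Dyer's description of the extreme rays of an inversion set (see [DH]). We include the short argument.

Write $u_k=xs_iz$, where $s_i$ is the omitted letter. The products $xs_iz$ and $xz$ are both length additive. So $\operatorname{Inv}(x^{-1})$, $\{\alpha_i\}$ and $\operatorname{Inv}(z)$ are pairwise disjoint, and
$$(w_{k-1}x)^{-1}\Phi=-\operatorname{Inv}(x^{-1})\sqcup\{\alpha_i\}\sqcup s_i\operatorname{Inv}(z).$$
A decomposition of $\beta$ gives $\alpha_i=-\eta+s_i\eta'$, where $\eta$ is a possibly empty sum of elements of $\operatorname{Inv}(x^{-1})$ and $\eta'$ is a sum of elements of $\operatorname{Inv}(z)$. Necessarily $\eta'\ne0$, and $\eta'-\eta=m\alpha_i$ for some $m$. Pairing with $x^{-1}\widehat\rho$ gives $m>0$, while pairing with $z\widehat\rho$ gives $m<0$. ∎

#### Step 2. Two properties of roots

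In type $DE$, label each $I_g\cup\{o\}$ $(g\in S)$ from the outer end as $(g,1),\dots,(g,p_g)=o$, and put $\varpi_{g,0}=0$.

**Lemma 4.3.** (i) *If $\alpha\in\Delta_+$ and $n_o(\alpha)\ge1$, the coefficients of $\alpha$ weakly increase towards $o$.*

(ii) *In type $DE$, any sequence of weights $\mu=\sum_{g\in S}\varpi_{g,a_g}$ with $0\le a_g\le p_g$, ordered by increasing $(\mu,\varpi_o)$, gives a chain $\zeta(\mu)$.*

(iii) *In type $F_4$, the following sequences, which are ordered in the same way, give chains:*
$$\mathsf A=(\varpi_4,\ \varpi_1,\ 2\varpi_4,\ \varpi_2,\ \varpi_3+\varpi_4,\ 2\varpi_3),\qquad\mathsf B=(\varpi_1,\ \varpi_3,\ \varpi_2,\ 2\varpi_3).$$

*Proof.* By (2.2), the chain condition says that no integer $k$ satisfies $(\alpha,\mu')<k<(\alpha,\mu)$ with $\mu$ preceding $\mu'$.

Consider type $DE$. If $n_o(\alpha)=0$, then $(\alpha,\mu)\in\{0,1\}$ for all the weights in question. So let $d=n_o(\alpha)\ge1$, and put $\epsilon_{g,a}=\varpi_{g,a}-\varpi_{g,a-1}$ for $1\le a\le p_g$.

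For fixed $g$, these weights sum to $\varpi_o$, and their differences are the roots of $\mathfrak g_{I_g}$. Hence the integers $x_a=(\alpha,\epsilon_{g,a})$ sum to $d$ and differ from each other by at most $1$. They are therefore nonnegative, which proves (i).

The real weight space is the orthogonal sum of $\mathbb R\varpi_o$ and the root spans of the three legs. Let $\bar\alpha_g$ be the component of $\alpha$ in the $g$-th span, and let $e\in\{0,\dots,p_g-1\}$ be the residue of $d$ modulo $p_g$. Then
$$(\bar\alpha_g,\bar\alpha_g)=\sum_a\Big(x_a-\frac d{p_g}\Big)^2=\frac{e(p_g-e)}{p_g}.$$
This number is also the sum of the positive numbers $x_a-d/p_g$, and minus the sum of the negative ones. So every partial sum of the $x_a-d/p_g$ has absolute value at most $(\bar\alpha_g,\bar\alpha_g)$.

Now $\mu-\mu'$ is a sum over $g$ of terms $\pm(\text{sum of distinct }\epsilon_{g,a})$. If $(\mu-\mu',\varpi_o)\le0$, we obtain
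$$(\alpha,\mu-\mu')\le\frac{d\,(\mu-\mu',\varpi_o)}{(\varpi_o,\varpi_o)}+\sum_g(\bar\alpha_g,\bar\alpha_g)\le2-\frac{d^2}{(\varpi_o,\varpi_o)}<2.$$
This proves (ii).

In type $F_4$, part (i) is read off from (2.1). The values of $\alpha$ on $\mathsf A$ and $\mathsf B$ are
$$\big(\tfrac{n_4}2,n_1,n_4,n_2,\tfrac{n_3+n_4}2,n_3\big)\qquad\text{and}\qquad\big(n_1,\tfrac{n_3}2,n_2,n_3\big).$$
If $n_3\le1$, they lie in $[0,1]$. If $n_3=2$, they lie in $[0,2]$, and a value greater than $1$ is followed only by values at least $1$. If $n_3\ge3$, they weakly increase. ∎

We now choose a set of weights $\mathcal M$. In type $F_4$, let $\mathcal M=\{\varpi_i^\vee\}_{i\in I}$. In type $DE$, choose a lattice path $(a_l,b_l)_{0\le l\le h}$ from $(0,0)$ to $(p_r-1,p_{r'}-1)$, with steps $(1,0)$ and $(0,1)$, such that every slice $\varpi_{i_k}+\varpi_{j_k}$ is one of the weights
$$\nu_l=\varpi_{r,a_l}+\varpi_{r',b_l}.$$
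Such a path exists because both lists of nodes are monotone. Put
$$\mathcal M=\{\varpi_i\mid i\in I_s\cup\{o\}\}\cup\{\nu_1,\dots,\nu_h\}.$$
In both cases $\mathcal M$ is a basis of $\mathfrak h^*$. Set $N(\alpha)=\max_{\mu\in\mathcal M}(\alpha,\mu)$.

**Lemma 4.4.** *Every $\alpha\in\Delta_+$ is a sum $\gamma_1+\dots+\gamma_{N(\alpha)}$ of roots in $\Delta_+^{(s)}$ such that, for all $\mu\in\mathcal M$,*
$$(\gamma_k,\mu)=\begin{cases}1&\text{if }(\alpha,\mu)\ge k,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Since $\mathcal M$ is a basis, it suffices to find roots $\gamma_k$ with these values. If $n_o(\alpha)=0$, take $\gamma_1=\alpha$. Otherwise Lemma 4.3(i) applies. In type $F_4$, take $\gamma_k=\sum_{n_i(\alpha)\ge k}\alpha_i$.

In type $DE$, the nodes $i\in I_s\cup\{o\}$ with $n_i(\alpha)\ge k$ form a path starting at $o$, or the empty set. Let $\gamma'$ be the sum of their simple roots.

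The $\nu_l$ with $(\alpha,\nu_l)\ge k$ form a final segment $\nu_{l_0},\dots,\nu_h$. If it is empty, put $\gamma''=0$. Otherwise suppose, by symmetry, that step $l_0$ increases the first coordinate, and put
$$\gamma''=\alpha_{r,a_{l_0}}+\dots+\alpha_{r,p_r-1}.$$
This root equals $1$ on the final segment and $0$ on the rest of $\mathcal M$. Then $\gamma_k=\gamma'+\gamma''$ lies in $\Delta_+^{(s)}$ and has the required values. ∎

If a root is a sum of positive roots, the summands can be ordered so that all partial sums are roots. Taking brackets of the $f_{\gamma_k}\otimes t$ and of $t\mathfrak h[t]$, we see that in $M_s(\lambda)$
$$(f_\alpha\otimes t^k)v=0\qquad\text{for }k\ge N(\alpha). \tag{4.5}$$
Moreover, for $1\le k<N(\alpha)$,
$$[\alpha;k]=\sum_{l\le k}[\gamma_l;1]+\sum_{l>k}[\gamma_l;0]. \tag{4.6}$$
For $\mu\in\mathcal M$, all summands are nonnegative on $\zeta(\mu)$ if $(\alpha,\mu)\le k$, and all are nonpositive if $(\alpha,\mu)\ge k$. So $[\alpha;k]$ is decomposable for the chain given by $\mathcal M$.

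#### Step 3. Type $DE$, and type $F_4$ with $\lambda_3$ and $\lambda_4$ even

Here all slices belong to $\mathcal M$. Apply Step 1 to the chain $\zeta(\mu)$, $\mu\in\mathcal M$, giving multiplicity $m_j=0$ to the weights that are not slices. Put $\mathcal L=\bigotimes\mathcal L_j^{m_j}$.

Let $G$ be the simply connected group of $\mathfrak g$. The group $G[[t]]$ acts, through a finite-dimensional quotient, on the finite-dimensional graded module $M_s(\lambda)$ and on the closure of $\mathcal C$. The orbit $\mathcal X=G[[t]]y$ is smooth and contains $\mathcal C$ as a dense open subset. We regard it as an open subset of $\mathcal Y$.

The stabilizer $H$ of $y$ is connected, since its image in $G$ is parabolic and its congruence part is unipotent. Its Lie algebra is the $w_\circ$-conjugate of the span of $\mathfrak b[t]$ and the $f_\alpha\otimes t^k$ with $k\ge N(\alpha)$. By (4.5), $H$ acts on the lowest weight vector $v^-=w_\circ v$ of $M_s(\lambda)$ by the same character as on $\bigotimes_jv_{\zeta_j}^{\otimes m_j}$. Since $v^-$ is cyclic, its matrix coefficients give an injection
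$$M_s(\lambda)^*\hookrightarrow H^0(\mathcal X,\mathcal L).$$

Suppose $\mathcal Y\setminus\mathcal X$ contains a prime divisor $E$, and take $\beta$ from Proposition 4.2. By (2.2), $\beta=[\alpha;k]$ with $k<N(\alpha)$. By (4.6), $k=0$. So $\beta$ is a root of $\mathfrak g$, and it is nonpositive on every $\zeta_j$. It therefore vanishes on the $\zeta_j$ that precede its block, and $y_\beta=s_\beta y\in\mathcal X$. But $E$ contains the image of $z_\beta$, a contradiction.

Thus $\mathcal Y\setminus\mathcal X$ has codimension at least two. Since $\mathcal Y$ is normal, $H^0(\mathcal X,\mathcal L)=H^0(\mathcal Y,\mathcal L)$, and (4.3) gives (4.2).

#### Step 4. Type $F_4$ in general

Use the chain $\mathsf A$ if $\lambda_4>0$ and the chain $\mathsf B$ if $\lambda_4=0$. It contains the slices of $\lambda$ and of $2\lambda$. Let $m_j$ and $m_j'$ be their respective multiplicities, and put $\sigma=\prod\sigma_j^{m_j}$ and $\sigma'=\prod\sigma_j^{m_j'}$.

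The stabilizer of $y$ in $\widehat U$ fixes $v^-$ by (4.5). For $\mathsf B$ we also use $f_4v=0$ and the fact that $\max(n_1,n_2,n_3)=N(\alpha)$ for $\alpha\ne\alpha_4$. So each $\varphi\in M_s(\lambda)^*$ defines a regular function $F(gy)=\varphi(gv^-)$ on $\mathcal C$, and $F$ determines $\varphi$. By (4.3), it suffices to prove that $F\sigma$ is regular on $\mathcal Y$.

The vector $v\otimes v$ satisfies the relations of $M_s(2\lambda)$, which is $D_s(2\lambda)$ by Step 3. Hence $F^2$ is a matrix coefficient of $D_s(2\lambda)$, and $F^2\sigma'$ is regular on $\mathcal Y$.

Let $E\subseteq\mathcal Y\setminus\mathcal C$ be a prime divisor, and take $\beta=[\alpha;k]$ from Proposition 4.2. Along $\mathcal Z_\beta$ we have
$$2\operatorname{ord}(F\sigma)\ge-\Theta,\qquad\text{where }\Theta=\operatorname{ord}\sigma'-2\operatorname{ord}\sigma.$$
If $\Theta\le1$, then $\operatorname{ord}(F\sigma)\ge0$ by integrality, so $F\sigma$ has no pole along $E$. It remains to show that $\Theta\ge2$ forces $\beta$ to be decomposable.

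Only the slices $\varpi_i+\varpi_j$ with $(i,j)=(3,4),(4,0),(3,0)$ contribute to $\Theta$, and each occurs at most once. Put $n_0=0$. By (4.4), such a slice contributes
$$\frac2{(\alpha,\alpha)}\min\{n_i-k,\ k-n_j\}\quad\text{if }n_j<k<n_i,$$
and $0$ otherwise. For $\mathsf A$, only $(3,4)$ and $(4,0)$ occur, and they cannot both contribute. For $\mathsf B$, only $(3,0)$ occurs. By (2.1), $\Theta\ge2$ is possible only in the following cases:

* for $\mathsf A$, the roots $[1231;2]$ and $[1232;1]$;
* for $\mathsf B$, the roots with $\alpha$ short and $1\le k<n_3$, and those with $n_3=4$ and $k=2$.

For $\mathsf B$ and $\alpha\in\{0121,1121,1221,1232\}$, use $[\alpha;k]=[\alpha-\alpha_4;k]+[\alpha_4;0]$, whose last term vanishes on the whole chain. The table treats the remaining roots. For each summand $[\alpha';k']$ it lists the values $(\alpha',\mu)-k'$ along the chain.

| chain | decomposition | first summand | second summand |
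|---|---|---|---|
| $\mathsf A$ | $[1231;2]=[1120;1]+[0111;1]$ | $(-1,0,-1,0,0,1)$ | $(-\frac12,-1,0,0,0,0)$ |
| $\mathsf A$ | $[1232;1]=[1222;1]+[0010;0]$ | $(0,0,1,1,1,1)$ | $(0,0,0,0,\frac12,1)$ |
| $\mathsf B$ | $[1231;1]=[1221;1]+[0010;0]$ | $(0,0,1,1)$ | $(0,\frac12,0,1)$ |
| $\mathsf B$ | $[1231;2]=[1120;1]+[0111;1]$ | $(0,0,0,1)$ | $(-1,-\frac12,0,0)$ |
| $\mathsf B$ | $[1242;2]=[1120;1]+[0122;1]$ | $(0,0,0,1)$ | $(-1,0,0,1)$ |
| $\mathsf B$ | $[1342;2]=[1220;1]+[0122;1]$ | $(0,0,1,1)$ | $(-1,0,0,1)$ |
| $\mathsf B$ | $[2342;2]=[1220;1]+[1122;1]$ | $(0,0,1,1)$ | $(0,0,0,1)$ |

No coordinate shows strictly opposite signs. This proves (4.2) in all cases.

### 4.3 Proof for $L(\boldsymbol\pi_s)\twoheadrightarrow D_s(\lambda)$

**Lemma 4.5.** *Let $k\le l$ and $V=L_q(i,k)\otimes L_q(j,l)$.*

(i) *In type $DE$, $V$ is simple if $l-k\le\operatorname{dist}(i,j)+1$.*

(ii) *In type $F_4$, let $i,j\in\{3,4\}$ and $l-k=2+|i-j|$. Besides $L_q(Y_{i,q^k}Y_{j,q^l})$, the module $V$ has at most one composition factor. Its highest weight is $\varpi_i+\varpi_j-\sum_{g\in\{i,j\}}\alpha_g$.*

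*Proof.* A product of right-negative monomials is right-negative. So by (Q2), a dominant monomial of $V$ other than the highest one has the form $\mathsf m\,Y_{j,q^l}$, where $\mathsf m$ is a monomial of $L_q(i,k)$ whose rightmost variable is $Y_{j,q^l}^{-1}$. Thus $\mathsf m$ involves $A_{j,q^{l-d_j}}^{-1}$, and all its factors $A^{-1}_{g,q^x}$ satisfy $x+d_g\le l$.

In type $DE$, the algorithm produces $A_{j,q^x}^{-1}$ only for $x\ge k+1+\operatorname{dist}(i,j)$. This proves (i).

In (ii), the algorithm starts with $A^{-1}_{i,q^{k+1}}$. The only further factor with $x\le k+2$ is $A^{-1}_{i',q^{k+2}}$, where $\{i,i'\}=\{3,4\}$. So $\mathsf m$ is uniquely determined. Its weight is extremal, so its multiplicity is one. ∎

After rescaling, all spectral parameters of $\boldsymbol\pi_s$ are powers of $q$. We group its factors according to the slices.

In type $F_4$, the exponents are strictly monotone along the list consisting of $\lambda_1$ ones, $\lambda_2$ twos, $\lambda_3$ threes and $\lambda_4$ fours. Each slice corresponds to one entry or to two consecutive entries. In the second case the two factors are as in Lemma 4.5(ii).

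In type $DE$, put $h_i=\operatorname{dist}(i,o)$ for $i\in I_s$ and $h_i=-\operatorname{dist}(i,o)$ otherwise. By (2.3), we may rescale so that all factors have the form $Y_{i,q^{\varepsilon(h_i+2k)}}$, where:

* the values $k=0,1,2,\dots$ carry one factor each and give the slices supported on $I_s\cup\{o\}$;
* the factors with $k=-l<0$ give the slice $\varpi_{i_l}+\varpi_{j_l}$.

Since $|h_i-h_j|\le\operatorname{dist}(i,j)$, Lemma 4.5(i) shows that two factors with the same $k$ have a simple tensor product. So do two factors for which the orders by exponent and by $\varepsilon k$ disagree. Such factors commute up to isomorphism, so the tensor product in (Q1) may be reordered by $\varepsilon k$.

In both types, (Q1) now gives an embedding
$$L_q(\boldsymbol\pi_s)\hookrightarrow\bigotimes_\mu L_q(\boldsymbol\pi^\mu).$$
Here $\mu$ runs over the slices with multiplicity, in a suitable order, and $\boldsymbol\pi^\mu$ is the corresponding group of factors. Specializing the lattices gives a homomorphism $L(\boldsymbol\pi_s)\to\bigotimes_\mu L(\boldsymbol\pi^\mu)$, which sends the generator to the tensor product of the generators. It therefore suffices to prove
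$$L(\boldsymbol\pi^\mu)\twoheadrightarrow D(\zeta(\mu)).$$

If $L_q(\boldsymbol\pi^\mu)$ is a tensor product of fundamental modules, then $L(\boldsymbol\pi^\mu)=W(\mu)$ by (2.5), and we are done. This leaves $\mu=2\varpi_4,\ \varpi_3+\varpi_4,\ 2\varpi_3$ in type $F_4$. Put $\nu=\varpi_3,\ \varpi_2,\ \varpi_2+\varpi_4$ respectively. Lemma 4.5(ii) and (2.5) give
$$\dim L(\boldsymbol\pi^\mu)\ge\dim W(\mu)-\dim W(\nu).$$

By [N12, Theorem A], a local Weyl module of type $F_4$ has a filtration by level one Demazure modules. Its highest weights are those of the level two Demazure filtration of the local Weyl module of $\mathfrak g_{\{3,4\}}=\mathfrak{sl}_3$, lifted by subtracting the same roots. For $\nu$, the latter filtration has one step. For $\mu$, it has two steps, of dimensions $6+3$ or $8+1$. Hence
$$W(\nu)\cong D(\zeta(\nu)),\qquad\dim W(\mu)=\dim D(\zeta(\mu))+\dim D(\zeta(\nu)).$$
It follows that $\dim L(\boldsymbol\pi^\mu)\ge\dim D(\zeta(\mu))$. By Sections 4.1 and 4.2, $L(\boldsymbol\pi^\mu)$ is a quotient of $M_s(\mu)\cong D(\zeta(\mu))$, so the two modules are isomorphic. Theorems 3.1 and 3.2 are proved. ∎

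## 5 Proof of Theorem 3.3

Let $\lambda$ be irregular. For $k\in S$, let $i_k$ now denote the node of $\operatorname{supp}\lambda\cap I_k$ closest to $o$. Let $J$ be the smallest connected subdiagram containing $i_1,i_2,i_3$, and put
$$g_k=|J\cap I_k|,\qquad\eta_k=\sum_{i\in J\cap I_k}\alpha_i,\qquad\gamma=\alpha_o+\eta_1+\eta_2+\eta_3,\qquad\beta_k=\gamma-\eta_k.$$
Following [MP18], call $\boldsymbol\pi$ *incoherent* if it is increasing both from $i_2$ to $i_1$ and from $i_1$ to $i_3$, or if this holds with $2$ and $3$ exchanged. The idea of separating such modules from $L_q(\boldsymbol\pi_1)$ by a single multiplicity is due to [MP18].

**Lemma 5.1.** *If $\boldsymbol\pi$ is incoherent, then $m_{\lambda-\gamma}(L_q(\boldsymbol\pi))=0$.*

*Proof.* We may assume that $I=J$ and that the first alternative holds. Put $b_k=a_{i_k}q^{\lambda_{i_k}}$. Then
$$b_1=b_2q^{g_1+g_2+2\lambda_{i_1}},\qquad b_3=b_1q^{g_1+g_3+2\lambda_{i_3}}. \tag{5.1}$$
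Write $\boldsymbol\pi=\boldsymbol\pi'\boldsymbol\pi''$, where $\boldsymbol\pi''$ is the part at $i_3$. Then $L_q(\boldsymbol\pi)$ is a composition factor of $V=L_q(\boldsymbol\pi')\otimes L_q(\boldsymbol\pi'')$.

Theorem 3.1 applies to both tensor factors, and all their slices are fundamental weights. So $f_\alpha\otimes t$ kills the generators of their graded limits for every positive root $\alpha\le\gamma$. Consequently, in weights at least $\lambda-\gamma$, the multiplicities of $V$ are those of
$$V(\lambda_{i_1}\varpi_{i_1}+\lambda_{i_2}\varpi_{i_2})\otimes V(\lambda_{i_3}\varpi_{i_3}).$$
The weight $\lambda_{i_3}\varpi_{i_3}-\gamma$ has multiplicity one in the second factor, so $m_{\lambda-\gamma}(V)\le1$. It therefore suffices to find another composition factor of $V$ containing $V_q(\lambda-\gamma)$.

Apply Pieri's rule on the path from $i_1$ to $i_3$. Among the weights $\lambda-\nu$ with $0<\nu\le\beta_2$, only $\lambda-\beta_2$ is a $U_q(\mathfrak g)$-highest weight of $V$. It is not one of $L_q(\boldsymbol\pi)$, since $\boldsymbol\pi$ is monotone along this path. Hence $V$ has a composition factor $L_q(\widetilde{\boldsymbol\pi})$ of highest weight $\lambda-\beta_2$.

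The relevant weight spaces of the two tensor factors are spanned by the vectors $v_{i,j}$ of Lemma 4.1, for paths starting at $i_1$ and at $i_3$ respectively. So the factor of $\widetilde{\boldsymbol\pi}\boldsymbol\pi^{-1}$ at the node $o$ is $A_{o,x}^{-1}$, with $x=b_1q^{g_1}$ or $x=b_3q^{g_3}$. Thus
$$\widetilde{\boldsymbol\pi}_{I_2}=\boldsymbol\pi_{I_2}\,Y_{i',x},$$
where $i'$ is the neighbour of $o$ in $I_2$. This is monotone along $I_2$ only if $x=b_2q^{g_2}$ or $x=b_2q^{-g_2-2\lambda_{i_2}}$. Both values are excluded by (5.1).

So $L_q(\widetilde{\boldsymbol\pi}_{I_2})$ is not simple over $U_q(\mathfrak g_{I_2})$. It is a subquotient of a tensor product with classical decomposition $V(\lambda_{i_2}\varpi_{i_2})\otimes V(\varpi_{i'})$, which has only two components, and so it contains both. Hence $L_q(\widetilde{\boldsymbol\pi})$ contains $V_q(\lambda-\beta_2-\eta_2)=V_q(\lambda-\gamma)$. ∎

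**Lemma 5.2.** *Let $D$ be any generalized Demazure module of highest weight $\lambda$, with highest vector $v$. If $(f_{\beta_2}\otimes t)v=(f_{\beta_3}\otimes t)v=0$ and $(f_{\beta_1}\otimes t)v\ne0$, then $V(\lambda-\gamma)$ occurs in $D$.*

*Proof.* Write $v=\bigotimes_jv_{\xi_j}$ with $\xi_j\equiv\mu_j+\ell_j\Lambda_0$ modulo $\mathbb C\delta$. Use the contravariant positive definite Hermitian form, with unit vectors $v_{\xi_j}$ and a Chevalley basis. Then
$$\kappa(\alpha):=\|(f_\alpha\otimes t)v\|^2=\sum_j\max\{0,(\alpha,\mu_j)-\ell_j\}.$$
For a positive root $\alpha\le\gamma$, this number depends only on which of $i_1,i_2,i_3$ lie in the support of $\alpha$, and it increases with that set. Hence:

* $\kappa(\alpha)=0$ unless $\alpha\ge\beta_1$;
* $\kappa(\alpha)=\kappa(\beta_1)>0$ for the $g_1$ roots with $\beta_1\le\alpha<\gamma$;
* $\kappa(\gamma)\ge\kappa(\beta_1)$.

The degree one part of $D$ is $\sum_\alpha U(\mathfrak n_-)(f_\alpha\otimes t)v$. Its highest weights are therefore dominant weights $\lambda-\alpha$ with $\kappa(\alpha)>0$. Among those with $\alpha<\gamma$, only $\lambda-\beta_1$ is dominant.

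If $V(\lambda-\gamma)$ does not occur, then $z=(f_\gamma\otimes t)v$ lies in the isotypic component of $V(\lambda-\beta_1)$. Evaluating the Casimir element on $z$ gives
$$\sum_{\alpha\in\Delta_+}\|e_\alpha z\|^2=\tfrac12\big(|\lambda+\rho-\beta_1|^2-|\lambda+\rho-\gamma|^2\big)\|z\|^2=(\lambda_{i_1}+g_1)\,\kappa(\gamma).$$
The left side equals $g_1\kappa(\beta_1)$. This is impossible because $\lambda_{i_1}>0$. ∎

*Proof of Theorem 3.3.* We use the following consequence of Section 2.4. If $L_q(\boldsymbol\pi')\le L_q(\boldsymbol\pi)$ and $\boldsymbol\pi$ is monotone along a path, then so is $\boldsymbol\pi'$.

Choose $\boldsymbol\pi$ of weight $\lambda$ that is increasing along two paths: from the outer end of $I_2$ to the outer end of $I_1$, and from $i_1$ to the outer end of $I_3$. These conditions are compatible, since $i_1$ is the only node of $\operatorname{supp}\lambda$ common to both paths. The tuple $\boldsymbol\pi$ is incoherent.

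(ii) We may take $s=1$. Suppose first that $\operatorname{supp}\lambda\cap I_1=\{i_1\}$. Then $\boldsymbol\pi$ is monotone along both maximal paths containing $I_1$. By Lemma 4.1 and Theorem 3.2, $L(\boldsymbol\pi)$ is a quotient of $M_1(\lambda)\cong L(\boldsymbol\pi_1)$.

The module $L(\boldsymbol\pi_1)\cong D_1(\lambda)$ satisfies the hypotheses of Lemma 5.2, since $\varpi_{i_2}+\varpi_{i_3}$ is a slice. By Lemmas 5.1 and 5.2, the quotient is proper. So $L_q(\boldsymbol\pi)<L_q(\boldsymbol\pi_1)$, and the latter module is not minimal.

Suppose instead that $\operatorname{supp}\lambda$ contains two nodes of $I_1$, and let $L_q(\boldsymbol\pi')\le L_q(\boldsymbol\pi_1)$. Then $\boldsymbol\pi'$ is monotone along both maximal paths containing $I_1$, and the two common support nodes force the directions to agree. Thus $\boldsymbol\pi'=\boldsymbol\pi_1^\pm(\lambda,a')$. By Theorem 3.1 the two modules have the same character, so $L_q(\boldsymbol\pi_1)$ is minimal.

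(i) Choose a minimal affinization $L_q(\boldsymbol\pi')\le L_q(\boldsymbol\pi)$. Then $\boldsymbol\pi'$ is monotone along the two paths used to define $\boldsymbol\pi$. After rescaling, its spectral parameters are powers of $q$, so its graded limit is defined.

The restriction $\boldsymbol\pi'_J$ is either incoherent or of the form $\boldsymbol\pi_1^\pm$ for $\mathfrak g_J$. In the second case, the proof of (ii) applied to $\mathfrak g_J$ gives $L_q(\boldsymbol\pi_J)<L_q(\boldsymbol\pi'_J)$. This contradicts $L_q(\boldsymbol\pi')\le L_q(\boldsymbol\pi)$, so $\boldsymbol\pi'$ is incoherent.

By Lemma 4.1, $f_{\beta_2}\otimes t$ and $f_{\beta_3}\otimes t$ kill $\bar v_{\boldsymbol\pi'}$. Suppose $f_{\beta_1}\otimes t$ also killed it. Then so would every $f_\alpha\otimes t$ supported on the path $K$ from $i_2$ to $i_3$. The module $L_q(\boldsymbol\pi'_K)$ would be simple over $U_q(\mathfrak g_K)$, and $\boldsymbol\pi'$ would be monotone along $K$, which (5.1) excludes. Hence $(f_{\beta_1}\otimes t)\bar v_{\boldsymbol\pi'}\neq0$.

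By Lemma 5.1, $V(\lambda-\gamma)$ does not occur in $L(\boldsymbol\pi')$. By Lemma 5.2, $L(\boldsymbol\pi')$ is not a generalized Demazure module. ∎
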